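\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Oo}{{\mathcal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The number of destabilizing modifications]{The number of destabilizing modifications of a vector bundle with connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
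Simpson's iterated modifications produce, on a bundle with connection, a Griffiths-transverse filtration whose graded Higgs bundle is semistable. We show that in rank $r$ the iteration stops after at most $r(r-1)/2$ steps, in any dimension and characteristic, and that it stops at the smallest such filtration. On a complex curve of genus $g\geq 2$ this bound is attained if and only if $6g\geq r^3+2r$. For all $g$ and $r$, the largest possible number of steps is $\min(r^2,g^{1/3}r^{5/3})$ up to absolute constants. For principal bundles under a simple group with Coxeter number $h$, we give an iteration which stops after at most $12(h-1)$ steps.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\nabla)$ be a vector bundle of rank $r$ with holomorphic connection on a smooth projective complex curve $X$ of genus $g$. A Griffiths-transverse filtration of $V$ has an associated graded Higgs bundle. When this Higgs bundle is unstable, one can move its maximal destabilizing subobject up one level and get a new filtration. The main theorem of Simpson's paper \cite[Theorem 2.5]{Simpson} says that some filtration has semistable associated graded. It is proved by showing that these modifications cannot go on forever.

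The theorem was extended to semistable connections in any dimension and characteristic by Lan, Sheng, Yang and Zuo \cite[Theorem A.4]{LSZ}, and by Langer \cite[Theorem 5.5]{Langer}, who obtains a canonically defined filtration by a version of Langton's method \cite{Langton}. These statements do not say how long the process takes. Simpson's argument uses three numerical invariants which decrease lexicographically. One of them is a slope, so the bound obtained by counting their values grows with the genus.

Here we find the optimal bound in terms of the rank. In the generality of \cite{LSZ} and \cite{Langer}, the iteration starting from the trivial filtration takes at most $\binom r2$ steps, and its result is contained in every other gr-semistable filtration (Theorem \ref{general}). On a given complex curve of genus $g\geq 2$, let $s(X,r)$ be the largest number of steps which occurs in rank $r$. Our main Theorem \ref{sharp} says that
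$$
s(X,r)=\binom r2 \iff 6g\geq r^3+2r,
\qquad\mbox{and}\qquad
s(X,r)\asymp \min\big(r^2,\,g^{1/3}r^{5/3}\big)
$$
uniformly in $X$ and $r$. So on any fixed curve the worst case grows like $r^{5/3}$.

The reason for the upper bounds is that the iteration traces out a Harder--Narasimhan polygon. Its terms maximize $\sum_{p\geq1}(\deg F^p-\beta\rk F^p)$ as $\beta$ decreases to $0$. Sums of degrees of this kind appear in the conditions of Sheng, Sun and Wang \cite[\S 3]{SSW}. Our way of comparing two filtrations goes back to Langton; see Hu \cite[\S 4]{Hu} for a recent use. On a complex curve an Atiyah class prevents two steps from having the same rank and degree, and the exponent $5/3$ comes from a count like Jarn\'{\i}k's for convex lattice polygons \cite{Jarnik}. The matching examples are truncations of extensions of filtered $\Dd$-modules.

In \S\ref{principal} we turn to Simpson's question \cite[Question 8.4]{Simpson} on principal bundles. Sheng, Sun and Wang \cite{SSW} gave a criterion in the orthogonal and symplectic cases, and showed that a gr-semistable filtration with integer indices need not exist. Herrero and Zhang \cite{HZ} proved semistable reduction for principal $\lambda$-connections on curves, under a lower bound on the characteristic. Theorem \ref{princ} gives an iteration in every dimension and characteristic. It uses weights with denominator at most $6$, and its length is bounded in terms of the root system alone.

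\section{Transverse filtrations and the number of steps}
\label{statements}

In this section and the next, $X$ is a smooth connected polarized projective variety over an algebraically closed field $\kk$, and $\Omega=\Omega^1_X$. Let $V$ be a torsion-free sheaf of rank $r$ with an integrable $\lambda$-connection $\nabla$, where $\lambda\in\kk$. We assume that $(V,\nabla)$ is slope semistable, which is automatic for connections over $\cc$. Replacing $\deg$ by $\deg-\mu(V)\rk$ throughout, we may assume $\deg V=0$.

Let $\Ff$ be the set of decreasing filtrations $F$ of $V$ by saturated subsheaves, with $F^p=V$ for $p\leq0$, $F^p=0$ for $p\gg0$, and
$$
\nabla F^p\subset F^{p-1}\otimes\Omega .
$$
Write $F\leq G$ if $F^p\subset G^p$ for all $p$. The sheaf $\Gr_F=\bigoplus F^p/F^{p+1}$ carries the Higgs field $\theta$ induced by $\nabla$. A {\em subsystem} is a graded $\theta$-stable subsheaf. The filtration is {\em gr-semistable} if $(\Gr_F,\theta)$ is slope semistable.

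If it is not, let $H\subset \Gr_F$ be the maximal destabilizing Higgs subsheaf. It is saturated, and by uniqueness it is a subsystem. The {\em modification} of $F$ is the filtration $F'\in\Ff$ for which $F'^{\,p+1}$ is the inverse image of $H^p$ in $F^p$. As in \cite[\S3]{Simpson}, there is an exact sequence of Higgs sheaves
\begin{equation}
\label{modif}
0\rightarrow \Gr_F/H\rightarrow \Gr_{F'}\rightarrow H\rightarrow 0 .
\end{equation}

\begin{definition}
The {\em iteration} is the sequence $F_0\leq F_1\leq\cdots$ in which $F_0^1=0$ and $F_i$ is the modification of $F_{i-1}$. It stops when $F_s$ is gr-semistable, and then $s$ is its {\em number of steps}. We write $H_i\subset\Gr_{F_{i-1}}$ for the subsystem used at step $i$, $\rho_i$ for its rank, and $\beta_i>0$ for its slope.
\end{definition}

\begin{theorem}
\label{general}
The iteration stops, and
$$
s\leq \rho_1+\cdots+\rho_s\leq\binom r2 .
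$$
Its last term $F_s$ is the smallest gr-semistable element of $\Ff$.
\end{theorem}

The proof is in \S\ref{maximize}. For an oper on a curve of genus at least $2$ one has $\rho_i=i$ and $s=r-1$, so one might expect a linear bound for $s$. There is none, even on a fixed curve.

\begin{theorem}
\label{sharp}
Let $X$ be any smooth projective complex curve of genus $g\geq2$. For $r\geq2$ let $s(X,r)$ be the largest number of steps among bundles of rank $r$ with holomorphic connection on $X$.
\begin{enumerate}
\item We have $s(X,r)=\binom r2$ if and only if $6g\geq r^3+2r$.
\item In all cases,
$$
10^{-6}\min\big(r^2,g^{1/3}r^{5/3}\big)\;\leq\; s(X,r)\;\leq\;\tfrac32\min\big(r^2,g^{1/3}r^{5/3}\big).
$$
\end{enumerate}
\end{theorem}

The upper bounds are proved in \S\ref{upper}, and the examples are constructed in \S\ref{examples}.

\section{Interpretation as a maximization problem}
\label{maximize}

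For $\beta\in\rr$ put $\deg_\beta=\deg-\beta\rk$, and for $F\in\Ff$ put
$$
\nu(F)=\sum_{p\geq1}\rk F^p,\qquad d_\beta(F)=\sum_{p\geq1}\deg_\beta F^p .
$$
Thus $\nu(F_i)=\nu(F_{i-1})+\rho_i$ and $d_\beta(F_i)=d_\beta(F_{i-1})+\rho_i(\beta_i-\beta)$.

Let $F\wedge G$ be the termwise intersection, and $F\vee G$ the termwise saturated sum. For $j\in\zz$ define $F[j]$ by $F[j]^p=F^{p-j}$ for $p\geq1$. All of these lie in $\Ff$, since transversality can be checked at the generic point.

\begin{lemma}
\label{local}
Let $F,G\in\Ff$.
\begin{enumerate}
\item[(a)] $d_\beta(F)+d_\beta(G)\leq d_\beta(F\wedge G)+d_\beta(F\vee G)$.
\item[(b)] If $\deg_\beta H\leq0$ for every subsystem $H\subset\Gr_F$, and $G\geq F$, then $d_\beta(G)\leq d_\beta(F)$.
\item[(c)] If $\deg_\beta(\Gr_F/H)\geq0$ for every subsystem $H$ containing $\Gr^0_F$, and $G\leq F$, then $d_\beta(G)\leq d_\beta(F)$.
\end{enumerate}
If $F$ satisfies the hypotheses of both {\rm (b)} and {\rm (c)}, then it maximizes $d_\beta$ on $\Ff$.
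\end{lemma}
\begin{proof}
Part (a) holds because saturation preserves rank and does not lower degree.

For (b), the filtrations $G_j=G\wedge F[j]$ increase from $G_0=F$ to $G$. For $p\geq1$,
$$
G_{j+1}^p/G_j^p=(G^p\cap F^{p-j-1})/(G^p\cap F^{p-j})\subset\Gr_F^{p-j-1}.
$$
By transversality of $G$ these sheaves form a subsystem. Hence $d_\beta(G_{j+1})\leq d_\beta(G_j)$.

For (c), the filtrations $G_j=G\vee F[-j]$ decrease from $G_0=F$ to $G$. The maps $\Gr_F^{p+j}\rightarrow G_j^p/G_{j+1}^p$, for $p\geq1$, are generically surjective. Their kernels, together with the $\Gr_F^q$ for $q\leq j$, form a subsystem $H$. Hence $d_\beta(G_j)-d_\beta(G_{j+1})\geq\deg_\beta(\Gr_F/H)\geq0$.

The last assertion follows from (a), by applying (b) to $F\vee G$ and (c) to $F\wedge G$.
\end{proof}

Put $\beta_0=\infty$, and put $\beta_{s+1}=0$ if the iteration stops at $F_s$.

\begin{proposition}
\label{polygon}
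We have $\beta_{i+1}\leq\beta_i$. For every real $\beta\in[\beta_{i+1},\beta_i]$ and every $G\in\Ff$,
\begin{equation}
\label{gap}
\begin{split}
d_\beta(F_i)-d_\beta(G)\;\geq\;&(\beta_i-\beta)\big(\nu(F_i)-\nu(F_i\wedge G)\big)\\
&+(\beta-\beta_{i+1})\big(\nu(F_i\vee G)-\nu(F_i)\big),
\end{split}
\end{equation}
where the first term is omitted for $i=0$. In particular $F_i$ maximizes $d_\beta$.
\end{proposition}
\begin{proof}
By Lemma \ref{local}(a) the left side is at least
$$
\big(d_\beta(F_i)-d_\beta(F_i\wedge G)\big)+\big(d_\beta(F_i)-d_\beta(F_i\vee G)\big).
$$
Lemma \ref{local}(b) shows that the second bracket is nonnegative at $\beta=\beta_{i+1}$. So for general $\beta$ it is at least the second term of \eqref{gap}. For $i=0$ the first bracket vanishes.

For $i\geq1$ we know by induction that $F_{i-1}$ maximizes $d_{\beta_i}$. So does $F_i$, since the value is the same. Thus the first bracket is nonnegative at $\beta=\beta_i$, which gives the first term of \eqref{gap}. Comparing the values of $d_{\beta_i}$ at $F_i$ and $F_{i+1}$ gives $\beta_{i+1}\leq\beta_i$.
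\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $i\geq1$, and suppose $F_i^p=F_i^{p+1}=W\neq0$ for some $p\geq0$. Then $W$ is $\nabla$-stable, so $\deg_{\beta_i}W<0$. Deleting the term $F_i^{p+1}$ gives an element of $\Ff$ with larger $d_{\beta_i}$, contrary to Proposition \ref{polygon}. Therefore
\begin{equation}
\label{strict}
\rk F_i^{p+1}<\rk F_i^p\qquad\mbox{whenever $p\geq0$ and $F_i^p\neq0$.}
\end{equation}
This gives $\rho_1+\cdots+\rho_i=\nu(F_i)\leq\binom r2$, so the iteration stops.

Let $G\in\Ff$ be gr-semistable. For large $j$ we have $F_s[j]\geq G$, so Lemma \ref{local}(b) gives $d_0(F_s)=d_0(F_s[j])\leq d_0(G)$. Now \eqref{gap} with $i=s$ and $\beta=0$ shows that $F_s\wedge G=F_s$.
\end{proof}

The following criterion detects steps without running the iteration.

\begin{corollary}
\label{detect}
A number $\beta>0$ is one of the $\beta_i$ if and only if $d_\beta$ has two different maximizers in $\Ff$.
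\end{corollary}
\begin{proof}
Both $F_{i-1}$ and $F_i$ maximize $d_{\beta_i}$. If $\beta_{i+1}<\beta<\beta_i$, then \eqref{gap} shows that $F_i$ is the only maximizer.
\end{proof}

\section{Upper bounds on a complex curve}
\label{upper}

In this section and the next, $X$ is a complex curve of genus $g\geq2$ and $\nabla$ is a holomorphic connection. The next lemma shows that the third of Simpson's invariants is never needed.

\begin{lemma}
\label{distinct}
If $\beta_{i+1}=\beta_i$ then $\rho_{i+1}<\rho_i$. Consequently the pairs $(\rk H_i,\deg H_i)$ are all different.
\end{lemma}
\begin{proof}
Write $F,F',F''$ for $F_{i-1},F_i,F_{i+1}$. The Higgs bundles $H_i$ and $H_{i+1}$ are semistable of the same slope, and every nonzero Higgs subsheaf of $\Gr_F/H_i$ has smaller slope. So the map $H_{i+1}\rightarrow H_i$ given by \eqref{modif} is injective. Suppose the ranks are equal. Then so are the degrees, and the map is an isomorphism.

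Put $M=\bigoplus_pF''^{\,p}/F^p$. The inclusions $F''^{\,p}\subset F''^{\,p-1}$ induce an endomorphism $\epsilon$ of $M$. It kills the $F'^{\,p}/F^p$, and it induces the maps
$$
F''^{\,p}/F'^{\,p}\rightarrow F'^{\,p-1}/F^{p-1}
$$
which make up our isomorphism. Hence $\ker\epsilon=\epsilon M$ and $M/\epsilon M\cong H_{i+1}$. So $M$ is locally free over $\Oo_X[\epsilon]/(\epsilon^2)$.

The connection induces an operator $D:M\rightarrow M\otimes\Omega$ lowering $p$ by one. It commutes with $\epsilon$ and satisfies $D(fm)=fD(m)+\epsilon m\otimes df$. Under a change of local basis $u$, its matrix $a$ becomes $u^{-1}au+\epsilon u^{-1}du$. The coefficients of $\epsilon$ in the traces of these matrices therefore define a holomorphic connection on $\det H_{i+1}$. This is impossible, since $\deg H_{i+1}>0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}(2)]
A nonzero proper term $W$ of the Harder--Narasimhan filtration of $V$ has positive degree, so the map $W\rightarrow(V/W)\otimes\Omega$ is nonzero. Consecutive slopes of $V$ thus differ by at most $2g-2$. As $\deg V=0$, this gives the standard estimate $\beta_1\leq(r-1)(g-1)$.

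By Lemma \ref{distinct}, at most $\rho rg$ steps have rank $\rho$. So for any real $Q>0$, at most $Q^2rg$ steps have rank $\leq Q$. By Theorem \ref{general}, at most $r^2/(2Q)$ steps have rank $>Q$. Taking $Q=(r/g)^{1/3}$ gives $s\leq\frac32g^{1/3}r^{5/3}$. We already know that $s\leq r^2/2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{sharp}(1)]
Suppose $s=m:=\binom r2$, and put $F=F_s$. Then all $\rho_i$ equal $1$, and $\rk F^p=r-p$ for $0\leq p\leq r$. Step $i$ changes just one term of the filtration, adding $1$ to its rank and $\beta_i$ to its degree. By Lemma \ref{distinct} the $\beta_i$ are strictly decreasing positive integers, so $\beta_i\geq m+1-i$.

For $1\leq j\leq r-1$, let $t_j$ be the first $i$ with $\rk F_i^1=j$. For $j\geq2$, let $u_j$ be the first $i$ with $\rk F_i^2=j-1$. By \eqref{strict}, $t_j-1=\nu(F_{t_j-1})\leq\binom j2$ and $u_j>t_j$. Hence
\begin{align*}
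\deg F^1&=\sum_j\beta_{t_j}\;\geq\;(r-1)m-\binom r3,\\
\deg(F^1/F^2)&=\beta_1+\sum_{j\geq2}(\beta_{t_j}-\beta_{u_j})\;\geq\; m+r-2 .
\end{align*}
The map of line bundles $F^1/F^2\rightarrow(V/F^1)\otimes\Omega$ is nonzero, because $\deg F^1>0$. Therefore
$$
2g-2\;\geq\;\deg(F^1/F^2)+\deg F^1\;\geq\; rm-\binom r3+r-2=\frac{r^3+2r}3-2 .
$$
This is the required inequality.
\end{proof}

\section{Construction of long iterations}
\label{examples}

\subsection{Towers}

A {\em tower} is a quasicoherent sheaf $N$ with connection, given as an increasing union of vector bundles $N_0\subset N_1\subset\cdots$, such that $\nabla N_k\subset N_{k+1}\otimes\Omega$ and $L_k:=N_k/N_{k-1}$ is a line bundle for $k\geq1$. Put $N_k=0$ for $k<0$ and $L_0=N_0$. Let $\theta_k:L_k\rightarrow L_{k+1}\otimes\Omega$ be induced by $\nabla$.

The basic example is $\Dd\otimes\Lambda$, where $\Lambda$ is a line bundle and $\Dd$ is the sheaf of differential operators, filtered by order. Here $L_k=\Lambda\otimes\Omega^{-k}$ and every $\theta_k$ is an isomorphism.

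Let $\pi:Y\rightarrow X$ be a finite \'etale covering, possibly disconnected. Let $Z\neq0$ be an effective divisor on $Y$ whose support maps bijectively to a subset $S\subset X$. Put
$$
A_k=\pi_*\Oo_Y(Z+kZ_{\rm red}),\qquad A=\bigcup_{k\geq0}A_k,
$$
and give $A$ the connection $d$.

\begin{lemma}
\label{insert}
Let $N$ be a tower such that $N_0$ is a line bundle, $\Hom(N_0,A_0)=0$, and every $\theta_k$ is an isomorphism at the points of $S$. Then there is a tower $N'$ and an exact sequence of sheaves with connection $0\rightarrow N\rightarrow N'\rightarrow A\rightarrow0$, inducing exact sequences
$$
0\rightarrow N_{k-1}\rightarrow N'_k\rightarrow A_k\rightarrow0\qquad(k\geq0).
$$
For $k\geq1$ we have $L'_k=L_{k-1}(S)$, and $\theta'_k$ is $\theta_{k-1}$ twisted by $\Oo_X(S)$. Also $\theta'_0\neq0$.
\end{lemma}
\begin{proof}
On a small disc around $x\in S$, take a coordinate $t$ and put $\partial=d/dt$. Let $q=\deg\pi$. The bundle $A_0$ has a local basis $a,b_1,\ldots,b_{q-1}$. Here $a$ is the function $t^{-z}$ on the sheet meeting $Z$, where $z\geq1$ is the multiplicity, and the $b_i$ are the characteristic functions of the other sheets.

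By Serre duality $H^1(A_0^*\otimes N_0\otimes\Omega)=0$. So there is a map $v:A_0\rightarrow N_0\otimes\Omega(S)$ whose residue at each $x\in S$ kills the $b_i$ but not $a$. On $N(*S)\oplus A$ define the connection $\nabla(n,f)=(\nabla n+v(f),df)$, and inside this sheaf put
$$
N'_k=N_{k-1}+\Dd^{\leq k}\cdot(0\oplus A_0).
$$
Away from $S$ this is $N_{k-1}\oplus A_0$, and the assertions about exact sequences and graded pieces are clear there.

Near $x$, the section $e=(t\partial+z)a=t\,v(a)(\partial)$ generates $N_0$, and $\partial b_i\in\Oo_Xe$. By the hypothesis on the $\theta_k$, the sections $e,\ldots,\partial^{k-1}e$ form a basis of $N_{k-1}$. Moreover
\begin{equation}
\label{leibniz}
\partial^je=t\,\partial^{j+1}a+(z+j)\,\partial^ja .
\end{equation}
So $N'_k$ is generated by the $b_i$ and $a,\partial a,\ldots,\partial^ka$. These form a basis, because the rank is $q+k$. It follows that $N'$ is a tower and that $\theta'_0\neq0$.

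The image of this basis in $A$ generates $A_k$. Reducing \eqref{leibniz} modulo $t$ shows that $N_{k-1}$ is saturated in $N'_k$, so it is the kernel of $N'_k\rightarrow A_k$. Finally the generator $\partial^{k-1}e$ of $L_{k-1}$ maps to $t$ times the generator $\partial^ka$ of $L'_k$. This identifies $L'_k$, and hence $\theta'_k$.
\end{proof}

To pass from a tower to a connection of finite rank, we use the following.

\begin{lemma}
\label{close}
Let $V$ be a bundle of degree $0$, and $W\subset V$ a subbundle such that $L=V/W$ has rank one and $\Hom(W,L)=0$. Any $\cc$-linear map $W\rightarrow V\otimes\Omega$ satisfying the Leibniz rule extends to a connection on $V$.
\end{lemma}
\begin{proof}
Extensions exist locally, and the obstruction to gluing them lies in $H^1(L^*\otimes V\otimes\Omega)$. The trace map from this group to $H^1(\Omega)$ is injective, since $H^1(L^*\otimes W\otimes\Omega)$ is dual to $\Hom(W,L)$. It sends the obstruction to the Atiyah class of $\det V$, which is zero.
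\end{proof}

\subsection{Large genus}

\begin{proof}[Proof of sufficiency in Theorem \ref{sharp}(1)]
Put $m=\binom r2$ and $z_j=m+1-\binom{j+1}2$, so that $m=z_1>\cdots>z_{r-1}=1$. We build towers $N^{(1)}\subset\cdots\subset N^{(r-1)}$ in which $N^{(j)}_0$ is a line bundle of degree $z_j$, all $\theta_k$ are nonzero, and all but finitely many $\theta_k$ are isomorphisms.

Start with $N^{(1)}=\Dd\otimes\Lambda$, where $\deg\Lambda=m$. Given $N^{(j-1)}$, choose a point $x_j$ where none of its $\theta_k$ vanishes, and apply Lemma \ref{insert} with $Y=X$ and $Z=z_jx_j$. The vanishing hypothesis holds because $z_{j-1}>z_j$.

Put $N=N^{(r-1)}$, $N^{(0)}=0$, and $F^p=N_{r-1-p}$ for $p\geq1$. Then $F^p\cap N^{(j)}=N^{(j)}_{j-p}$. For $1\leq p\leq j\leq r-1$, the quotient $(F^p\cap N^{(j)})/(F^p\cap N^{(j-1)})$ is a line bundle of degree
$$
\delta(j,p)=z_j+j-p=m+1-\binom j2-p .
$$
As $(j,p)$ increases lexicographically, $\delta(j,p)$ runs through $m,m-1,\ldots,1$. In particular the $N^{(j)}$ cut out the Harder--Narasimhan filtration of each $F^p$, and all its slopes are positive.

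We have $\deg F^1=(r-1)m-\binom r3$ and $L_{r-1}=\Lambda\otimes\Omega^{-1}(x_2+\cdots+x_{r-1})$. Thus
$$
\deg N_{r-1}=\frac{r^3+2r}3-2g\leq0 .
$$
At some point of $X$, choose a local section of $N_{r-1}$ which generates $L_{r-1}$, and allow it a pole of order $-\deg N_{r-1}$. This gives a bundle $V\supset N_{r-1}$ of rank $r$ and degree $0$, in which $F^1$ is still a subbundle. As $\deg(V/F^1)<0$, Lemma \ref{close} extends $\nabla|_{F^1}$ to a connection on $V$.

Now $F\in\Ff$, and $\Gr_F$ is a chain of line bundles joined by nonzero maps. Its saturated subsystems have degrees $-\deg F^p\leq0$, so $F$ is gr-semistable. By Theorem \ref{general} every $F_i$ is $\leq F$. By Proposition \ref{polygon}, the maximum of $d_\beta$ for $\beta>0$ is therefore attained among the filtrations $G\leq F$.

Let $\beta=\delta(j,q)$. For $c\in\{q-1,q\}$ and $p\geq1$ define
$$
G_c^p=F^p\cap N^{(j)}\quad(p\leq c),\qquad G_c^p=F^p\cap N^{(j-1)}\quad(p>c).
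$$
These two filtrations are different. They lie in $\Ff$ because the $N^{(j)}$ are $\nabla$-stable. The terms $G_{q-1}^p$ and $G_q^p$ are the parts of the Harder--Narasimhan filtration of $F^p$ with slopes $>\beta$ and $\geq\beta$ respectively. Each maximizes $\deg_\beta$ among subsheaves of $F^p$, so both filtrations maximize $d_\beta$. By Corollary \ref{detect}, all of $1,\ldots,m$ occur among the $\beta_i$.
\end{proof}

\subsection{Arbitrary genus}

All the $\beta_i$ are less than $rg$, so in small genus we need many fractional slopes. They are supplied by \'etale coverings of many different degrees.

\begin{proposition}
\label{many}
Let $u,Q$ be integers with $2\leq u\leq g$ and $Q\geq1$. There is a bundle with connection on $X$, of rank at most $144uQ^3$, whose iteration has at least $u^2Q^5$ steps.
\end{proposition}
\begin{proof}
{\em The connection.} Put $n=8uQ^3\geq16$ and $\ell=16n$. Let $R$ be the set of rational numbers in $[u,2u)$ with denominator at most $Q$. The sum of their denominators is at most $uQ^3$. Since at least half of the pairs in $\{1,\ldots,Q\}^2$ are coprime,
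$$
|R|=u\sum_{q\leq Q}\varphi(q)\geq uQ^2/4 .
$$

For each $z/q\in R$ in lowest terms, take a connected \'etale covering of degree $q$, with an effective divisor of degree $z$ whose support has $uq$ points. Take one more connected covering of degree $n$, with an effective divisor whose support has $un$ points. Choose its degree $z_*\in[un,un+\ell)$ so that the total degree of all the divisors is divisible by $\ell$. Let $(Y,Z)$ be the disjoint union, with the points of $Z$ lying over distinct points of $X$.

The direct image of a line bundle under a connected \'etale covering has the same degree as the line bundle. It is semistable, because on a Galois closure it becomes a sum of line bundles of equal degree. So $A_k$ is a sum of semistable bundles, one for each component of $Y$, with slopes
$$
x+ku,\qquad x\in R\cup\{z_*/n\}\subset[u,9u).
$$
We have $\rk A_0\leq2n$, $|S|\leq2un$ and $\deg A_0/\ell<2u$. Choose a line bundle $\Lambda$ with
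$$
\deg\Lambda=(\ell-1)(g-1)-|S|-\deg A_0/\ell\;\geq\;(16n-1)g/2-2gn-2g\;\geq\;5ng .
$$
Then $\Hom(\Lambda,A_0)=0$. Lemma \ref{insert}, applied to $\Dd\otimes\Lambda$, gives a tower $N$ with
$$
0\rightarrow\Dd^{\leq k-1}\otimes\Lambda\rightarrow N_k\rightarrow A_k\rightarrow0 .
$$
For $k\geq1$ we have $L_k=\Lambda(S)\otimes\Omega^{1-k}$, and $\theta_k$ is an isomorphism.

By the choice of $\Lambda$, the bundle $V=N_\ell$ has degree $0$. Its rank is at most $18n=144uQ^3$. The degree of $L_\ell$ is negative and less than that of $L_1,\ldots,L_{\ell-1}$, while $N_0=A_0$ has positive slopes. So $\Hom(N_{\ell-1},L_\ell)=0$, and Lemma \ref{close} extends $\nabla|_{N_{\ell-1}}$ to $V$.

{\em The candidate filtrations.} Consider the numbers
$$
\beta=x+ju,\qquad x\in R,\quad 8\leq j<n .
$$
They are distinct and lie in $[9u,(n+1)u)$. There are $(n-8)|R|\geq u^2Q^5$ of them. We fix one and show that it occurs among the $\beta_i$.

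Let $W_k\subset N_k$ be the inverse image of the sum of the summands of $A_k$ of slope $>\beta$. Then $W_k\subset W_{k+1}$ and $\nabla W_k\subset W_{k+1}\otimes\Omega$. Also $W_k=0$ for $k\leq0$, and $W_k=N_k$ for $k\geq n$. For $i\leq n$ we have $\deg(\Lambda\otimes\Omega^{-i})\geq3ng>\beta$. So for $k\leq n$, the bundle $W_k$ is the part of the Harder--Narasimhan filtration of $N_k$ with slopes $>\beta$. In particular $\deg_\beta N_n>0$. The same estimate gives $\deg L_{n+1}>\beta$.

Let $K$ be the least integer $>n$ with $\deg_\beta N_K\leq0$; we have $K\leq\ell$. Then $\deg_\beta N_{K-1}>0$ and $\deg L_K<\beta$. Let $c$ be the largest index with $\deg L_c>\beta$, so that $n<c<K$. Define $G\in\Ff$ by $G^p=W_{K-p}$ for $p\geq1$.

Using the summands of slope $\geq\beta$ instead, with the same $K$, gives a different element of $\Ff$ with the same value of $d_\beta$. By Corollary \ref{detect}, it is enough to prove that $G$ maximizes $d_\beta$.

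{\em Maximality.} The pieces of $\Gr_G$ are $\Gr^0_G=V/N_{K-1}$ and $B_k=W_k/W_{k-1}$ for $1\leq k<K$. For $k>n$ we have $B_k=L_k$, and $\theta$ is injective on $B_k$. For $k\leq c$, every quotient of $B_k$ has $\deg_\beta\geq0$. Let $H$ be a subsystem, with components $H^0\subset\Gr^0_G$ and $C_k\subset B_k$.

Suppose first that $C_c\neq0$. Then $C_k\neq0$ for $c\leq k<K$, and $H^0\cap L_K\neq0$. It follows that $\deg_\beta C_k\leq\deg_\beta B_k$ for every $k$. Also $\deg_\beta H^0\leq\deg_\beta L_K$, since $L_{K+1},\ldots,L_\ell$ have degree $<\beta$. Hence
$$
\deg_\beta H\leq\deg_\beta N_K\leq0,\qquad\sum_k\deg_\beta(B_k/C_k)\geq0 .
$$

Suppose next that $C_c=0$. Then $C_k=0$ for $n<k\leq c$. The components $H^0$ and $C_k$ for $k>c$ lie in successive extensions of line bundles of degree $\leq\beta$, so they have $\deg_\beta\leq0$. For $1\leq k\leq n+1$, let $U_{k-1}\subset W_k$ be the inverse image of $C_k$. Then $U_n=N_n$, and $\nabla U_{k-1}\subset U_k\otimes\Omega$ for $k\leq n$. Since $\theta_k$ is injective for $k\geq1$, descending induction gives $U_{k-1}\subset N_{k-1}$. But $W_{k-1}$ maximizes $\deg_\beta$ among subsheaves of $N_{k-1}$, so
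$$
\deg_\beta C_k=\deg_\beta U_{k-1}-\deg_\beta W_{k-1}\leq0\qquad(k\leq n).
$$
Thus every component of $H$ has $\deg_\beta\leq0$, and
$$
\deg_\beta H\leq0,\qquad\sum_k\deg_\beta(B_k/C_k)\geq\deg_\beta N_{K-1}>0 .
$$

The two cases verify the hypotheses of Lemma \ref{local}(b) and (c). So $G$ maximizes $d_\beta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{sharp}(2)]
Adding a trivial connection as a direct summand does not change the $H_i$. So $s(X,r)$ is nondecreasing in $r$.

If $r\geq144g$, apply Proposition \ref{many} with $u=g$ and $Q=\lfloor(r/144g)^{1/3}\rfloor$. This gives $s(X,r)\geq2^{-5}144^{-5/3}g^{1/3}r^{5/3}$. If $288\leq r<144g$, take $Q=1$ and $u=\lfloor r/144\rfloor$, which gives $s(X,r)\geq r^2/288^2$. If $r<288$, the last inequality still holds, since $s(X,2)=1$ by part (1). Both constants exceed $10^{-6}$.
\end{proof}

We have not tried to optimize the constants, and below the threshold of part (1) we have not determined $s(X,r)$ exactly.

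\begin{question}
Does $s(X,r)/r^{5/3}$ have a limit as $r\rightarrow\infty$, and does this limit depend only on the genus?
\end{question}

\section{Principal objects}
\label{principal}

Let $X$ and $\kk$ again be as in \S\ref{statements}. Bundles and reductions need only be defined outside a closed subset of codimension $\geq2$, which is enough to define degrees.

Let $G$ be a simple adjoint group, with simple roots $\alpha_j$, fundamental coweights $\omega_j$ and highest root $\sum m_j\alpha_j$. Put $h=1+\sum m_j$ and $m=\max m_j\leq6$. A connected reductive group is handled by treating separately the simple factors of its adjoint group, which has the same flag varieties.

Let $(P,\nabla)$ be a $G$-bundle with integrable connection. A {\em weighted reduction} $x$ is a reduction of $P$ to a standard parabolic subgroup, together with a real coweight $\sum a_j\omega_j$. Here $a_j=0$ if $\alpha_j$ is a root of the Levi factor, and $a_j>0$ otherwise. It defines a filtration $F_x^p$ of $\ad P$ indexed by $p\in\rr$. Put
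$$
d(x)=\sum_pp\,\deg\Gr_x^p(\ad P),\qquad w(x)=\max\{p:\Gr_x^p(\ad P)\neq0\}=\sum_jm_ja_j .
$$
For a fixed reduction, both are linear on the closed cone of its weights.

The second fundamental form of the reduction is a section of $(\ad P/F_x^0)\otimes\Omega$. Call $x$ {\em invariant} if this form vanishes, and {\em transverse} if it lies in $(F_x^{-1}/F_x^0)\otimes\Omega$. Ramanathan's semistability condition says that $d(x)\leq0$ for all invariant $x$. Invariance and semistability are defined in the same way for Higgs bundles.

Let $\Gr_xP$ be the $G$-bundle induced from the Levi quotient of the reduction. If $x$ is transverse, the class of the second fundamental form in $\Gr_x^{-1}(\ad P)\otimes\Omega$ is a Higgs field $\theta$ on $\Gr_xP$. We call $x$ gr-semistable if $(\Gr_xP,\theta)$ is semistable.

We recall some standard facts \cite{BorelTits} \cite{Cornut}. Let $\mathbf G$ be the automorphism group of the generic fiber of $P$, an inner form of $G$ over $\kk(X)$. Each $x$ determines a parabolic subgroup $\mathbf Q_x\subset\mathbf G$, and the weighted reductions form the vectorial Tits building of $\mathbf G$. Its apartments are the spaces $X_*(T)_\rr$, for maximal split tori $T\subset\mathbf G$. The apartment of $T$ contains $x$ if and only if $T\subset\mathbf Q_x$, and any two points lie in a common apartment.

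Since $\mathbf G$ is an inner form, $T$ is the connected center of a Levi subgroup. Its apartment is therefore identified with an intersection of root hyperplanes in the coweight space of $G$. The hyperplanes on which a root takes an integer value triangulate the apartments, and hence the building. The functions $d$ and $w$ are affine on each simplex. The coweight of a vertex is conjugate under the affine Weyl group to $0$ or to some $\omega_j/m_j$. So its weights have a common denominator at most $m$.

The iteration starts at the trivial reduction $x_0=0$. If $x_{i-1}$ is not gr-semistable, consider the transverse vertices $x$ adjacent to it with $d(x)>d(x_{i-1})$. Let $x_i$ be one for which the slope
\begin{equation}
\label{ratio}
\frac{d(x)-d(x_{i-1})}{w(x)-w(x_{i-1})}
\end{equation}
is largest. This is the parametric rule of Gass and Saaty \cite{GassSaaty} from linear programming.

\begin{theorem}
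\label{princ}
If $(P,\nabla)$ is semistable, this iteration is well defined. It reaches a gr-semistable transverse reduction, with weights of common denominator at most $m$, after at most
$$
(h-1)\sum_{q\leq m}\varphi(q)\;\leq\;12(h-1)
$$
steps. The bound is $h-1$ in type $A$, and $2(h-1)$ in types $B$, $C$ and $D$.
\end{theorem}

\begin{lemma}
\label{concave}
On the apartment of $T$, the function $d$ is concave and $w$ is convex. There is a set $\Phi$ of roots of $T$ such that $x$ is transverse if and only if $\alpha(x)\geq-1$ for all $\alpha\in\Phi$, and invariant if and only if $\alpha(x)\geq0$ for all $\alpha\in\Phi$. The assertions about $d$ and invariance also hold for Higgs bundles.
\end{lemma}
\begin{proof}
The torus $T$ gives a reduction to a Levi subgroup at the generic point. Let $\Phi$ be the set of roots along which its second fundamental form has a nonzero component. The second fundamental form of $x$ is the sum of the components with $\alpha(x)<0$, which gives the two criteria. The function $w$ is a maximum of linear forms.

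Choose an ordering $\sigma$ of the weights of $T$ on the generic fiber of $\ad P$, including the weight $0$. It gives a flag of saturated subsheaves, whose successive quotients have degrees $\delta_\alpha^\sigma$ with sum $0$. The saturated subsheaf spanned by a set $I$ of weight spaces has degree at most $\sum_{\alpha\in I}\delta_\alpha^\sigma$, with equality if $I$ is an initial segment. Hence
$$
d(x)=\int_\rr\deg F_x^p\,dp\;\leq\;\sum_\alpha\alpha(x)\,\delta_\alpha^\sigma,
$$
with equality if $\sigma$ lists the $\alpha(x)$ in decreasing order. So $d$ is a minimum of linear forms.
\end{proof}

In particular the transverse points form a subcomplex. The next proof uses the idea of the instability flag \cite{Kempf} \cite{RR} \cite{Behrend}, as Simpson suggested.

\begin{lemma}
\label{ascent}
A transverse vertex $x$ which is not gr-semistable is adjacent to a transverse vertex $x'$ with $d(x')>d(x)$.
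\end{lemma}
\begin{proof}
Choose a Levi subgroup of $\mathbf Q_x$. This identifies the generic fibers of $P$ and $\Gr_xP$, and identifies a multiple of $x$ with a cocharacter $\chi$ of $\mathbf G$. Let $d'$ be the degree function of $\Gr_xP$, and put $|y|^2=\sum p^2\rk\Gr_y^p$.

We claim that $d'(y)-|y|^2$ has a unique maximizer among the $\theta$-invariant $y$. On the cone of weights of an invariant reduction of given type, the maximum is attained, and it is a nondecreasing function of the integers $d'(\omega_j)$. These integers are bounded above, being sums of degrees of subsheaves of a fixed sheaf. A set of integer vectors which is bounded above has finitely many maximal elements, by Dickson's lemma. This proves existence. Two maximizers lie in a common apartment, where by Lemma \ref{concave} the invariant locus is convex and the function is strictly concave. This proves uniqueness.

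Let $y$ be the maximizer. Since $(\Gr_xP,\theta)$ is unstable, $d'(y)>0$. For $t\in\kk^*$, the element $\chi(t)$ is an automorphism of $\Gr_xP$ which multiplies $\theta$ by a scalar. By uniqueness it normalizes $\mathbf Q_y$, so it lies in $\mathbf Q_y$. As $\kk^*$ is infinite, $\mathbf Q_y$ contains the image of $\chi$. Choose a maximal split torus $T\subset\mathbf Q_y$ containing this image. Its apartment contains $x$ and $y$.

The nonzero components of $\theta$ correspond to the $\alpha\in\Phi$ with $\alpha(x)=-1$, and for these $\alpha(y)\geq0$. So $x+\epsilon y$ is transverse for small $\epsilon>0$. Its filtration refines $F_x$ and induces the filtration of $y$ on each graded piece. Therefore $d(x+\epsilon y)=d(x)+\epsilon d'(y)>d(x)$. The smallest simplex containing $x+\epsilon y$ is transverse and has $x$ as a vertex. One of its other vertices is the required $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{princ}]
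Let $\beta\geq0$. If no transverse neighbor of a transverse vertex has a larger value of $d-\beta w$, then that vertex maximizes $d-\beta w$ among all transverse points. Indeed it shares an apartment with any competitor, and Lemma \ref{concave} applies there.

We show by induction that step $i$ is well defined, and that $x_i$ maximizes $d-\beta_iw$ among transverse points, where $\beta_i>0$ is the largest slope \eqref{ratio}. Write $\Delta d$ and $\Delta w$ for the increments from $x_{i-1}$ to a transverse neighbor. If $i=1$ then always $\Delta w>0$. If $i>1$ then $\Delta d\leq\beta_{i-1}\Delta w$. In both cases $\Delta d>0$ implies $\Delta w>0$.

By Lemma \ref{ascent} some neighbor has $\Delta d>0$. The increment $\Delta w$ takes finitely many values, and $\Delta d$ lies in $\frac1{60}\zz$ and is bounded above. So the largest slope $\beta_i$ exists, and $\beta_i\leq\beta_{i-1}$ if $i>1$. Every transverse neighbor now satisfies $\Delta d\leq\beta_i\Delta w$. For $\Delta w>0$ this follows from the definition of $\beta_i$, and for $\Delta w\leq0$ it follows from $\Delta d\leq\beta_{i-1}\Delta w$. So $x_{i-1}$ maximizes $d-\beta_iw$, and so does $x_i$.

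We claim that the weights of $x_i$ satisfy $a_j\leq1$. Suppose $a_j>1$. Every negative root involving $\alpha_j$ then has value $<-1$ on $x_i$. By transversality, the induced reduction to the maximal parabolic of $\omega_j$ is invariant, so $d(\omega_j)\leq0$. Decreasing $a_j$ slightly leaves $F^0$ and $F^{-1}$ unchanged, so it preserves transversality. It also increases $d-\beta_iw$, a contradiction.

Thus $0<w(x_1)<w(x_2)<\cdots\leq\sum m_j=h-1$. Each $w(x_i)$ has denominator at most $m$, and there are $(h-1)\sum_{q\leq m}\varphi(q)$ such fractions in $(0,h-1]$.
\end{proof}

Suppose $X$ is a complex curve. Let $x$ be the last reduction, and choose $e\leq m$ with $ex$ integral. The Rees construction for $ex$ extends $(P,t^e\nabla)$ across $t=0$, with special fiber $(\Gr_xP,\theta)$. This is the description of the limit point asked for in \cite[Question 8.4]{Simpson}.

For vector bundles, the rule \eqref{ratio} amounts to modifying by a subsystem of maximal degree, and it needs at most $r-1$ steps. This case is close to the known iteration bounds for steepest descent in discrete convex analysis \cite[Theorem 3.15]{Hirai}. By Theorem \ref{sharp}, modification by maximal slope can take much longer on every curve of genus at least $2$.

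\begin{thebibliography}{99}

\bibitem{Behrend} K. Behrend, {\em Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995), 281--305.

\bibitem{BorelTits} A. Borel and J. Tits, {\em Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem{Cornut} C. Cornut, {\em Filtrations and buildings}, Mem. Amer. Math. Soc. 266 (2020).

\bibitem{HZ} A. Fernandez Herrero and S. Zhang, {\em Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem{GassSaaty} S. Gass and T. Saaty, {\em The computational algorithm for the parametric objective function}, Naval Res. Logist. Quart. 2 (1955), 39--45.

\bibitem{Hirai} H. Hirai, {\em Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, arXiv:1805.11245.

\bibitem{Hu} T. Hu, {\em Simpson's closedness conjecture in arbitrary rank}, arXiv:2610.03542.

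\bibitem{Jarnik} V. Jarn\'{\i}k, {\em \"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{Kempf} G. Kempf, {\em Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{LSZ} G. Lan, M. Sheng and K. Zuo, {\em Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups} (appendix with Y. Yang), J. Eur. Math. Soc. 21 (2019), 3053--3112; arXiv:1311.6424.

\bibitem{Langer} A. Langer, {\em Semistable modules over Lie algebroids in positive characteristic}, Doc. Math. 19 (2014), 509--540; arXiv:1311.2794.

\bibitem{Langton} S. Langton, {\em Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

\bibitem{RR} S. Ramanan and A. Ramanathan, {\em Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem{SSW} M. Sheng, H. Sun and J. Wang, {\em On the existence of gr-semistable filtrations of orthogonal/symplectic $\lambda$-connections}, arXiv:2401.09956.

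\bibitem{Simpson} C. Simpson, {\em Iterated destabilizing modifications for vector bundles with connection}, Vector bundles and complex geometry, Contemp. Math. 522 (2010), 183--206; arXiv:0812.3472.

\end{thebibliography}

\end{document}
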